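\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Spacings between integers having a prescribed large number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the integers up to $x$ with exactly $k$ distinct prime factors, rescaled to have mean spacing $1$, converge to a Poisson process whenever $k/\log\log x\to\infty$ and $k\le(\log x)^{1/3-\ep}$. In particular their consecutive spacings are asymptotically independent and exponentially distributed. We also show that Khan's theorem on the integers with $\om(n)-\log\log x\ll(\log\log x)^{\de}$ remains true when the width of the window tends to infinity arbitrarily slowly.
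\end{abstract}

\maketitle

\section{Introduction}

Scatter points on the real line independently, with one point per unit length on average. A set of measure $\la$ then contains exactly $h$ points with probability $e^{-\la}\la^h/h!$. The spacings between neighboring points are independent, and each exceeds $\la$ with probability $e^{-\la}$. This is the Poisson process, and many sparse arithmetic sequences are expected to imitate it after rescaling. Gallagher \cite{Ga} deduced this for the primes from the Hardy--Littlewood conjectures. It is known unconditionally for the reduced residues \cite{Ho} and for the squares \cite{KR} to highly composite moduli. Each of these proofs evaluates correlations of every order.

Let $\om(n)$ count the distinct primes dividing $n$. For $n\le x$ its typical size is $\log_2x=\log\log x$. Khan \cite{Kh} proved the exponential law for the spacings between the integers with
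\[
|\om(n)-\log_2x|\le\sqrt{\pi/2}\,(\log_2x)^{\de},\qquad 0<\de<1/2,
\]
and conjectured it for $\de=0$. With a window of growing width one may ignore the large prime factors of $n$. This is no longer possible when $\om(n)$ is prescribed exactly, and the correlations then meet the parity problem. The closest work on exact values is that of Goudout \cite{Go}, which builds on Matom\"aki and Radziwi\l\l\ \cite{MR}. For $k\asymp\log_2x$ he showed that almost all intervals contain the expected number of integers with $\om(n)=k$, as soon as this number tends to infinity. For $k$ near $\log_2x$, Andreevski \cite{An}, following Tao and Ter\"av\"ainen \cite{TT}, found the joint local law of $\om(n)$ and $\om(n+1)$ at almost all scales. These results do not determine the spacing distribution.

Here we obtain the Poisson law for exact values of $\om(n)$ in a long range. Let $\pi_k(x)$ be the number of $n\le x$ with $\om(n)=k$. We need the following result of Hildebrand and Tenenbaum \cite{HT}.

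\begin{theorem}\label{ht}
Let $X$ be large, $1\le j\le\log X/(\log_2X)^2$ and $1\le t\le X$. With $\Lambda=\log\frac{\log X}{j\log(j+1)}$ we have
\begin{align*}
\frac{\pi_{j+1}(X)}{\pi_j(X)}&=\frac{\Lambda}{j}\Big(1+O\Big(\frac{\log\Lambda}{\Lambda}\Big)\Big),\\
\frac{\pi_j(tX)}{\pi_j(X)}&=t\Big(1+\frac{\log t}{\log X}\Big)^{j/\Lambda-1}\exp\Big(O\Big(\frac1\Lambda+\frac{j\log\Lambda\log t}{\Lambda^2\log X}\Big)\Big).
\end{align*}
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Fix $\ep>0$, and let $k=k(x)$ be an integer with
\[
k/\log_2x\to\infty,\qquad k\le(\log x)^{1/3-\ep}.
\]
Let $N_1<N_2<\cdots$ be the integers with exactly $k$ distinct prime factors, and put $H=x/\pi_k(x)$. For any fixed $\la_1,\ldots,\la_r>0$ we have, as $x\to\infty$,
\begin{equation}\label{gaps}
\frac Hx\#\{i:N_i\le x,\ N_{i+j}-N_{i+j-1}>\la_jH\text{ for }1\le j\le r\}\to e^{-\la_1-\cdots-\la_r}.
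\end{equation}
\end{theorem}

The mean spacing $H$ here exceeds every power of $\log x$, and it can be as large as $\exp((\log x)^{1/3-\ep})$. The exponent $1/3$ comes from the Vinogradov--Korobov zero-free region. It also limits Benatar's asymptotic formula \cite{Be} for the number of these integers in intervals whose length is a fixed power of $x$.

The proof needs $k/\log_2x\to\infty$, so it does not reach the case $\de=0$ of Khan's problem, or smaller $k$. Near the typical value a separate and much simpler argument gives the following, which contains Khan's theorem.

\begin{theorem}\label{window}
Let $\psi=\psi(x)\to\infty$ with $\psi=o(\sqrt{\log_2x})$. Then \eqref{gaps} holds for the sequence of integers with $|\om(n)-\log_2x|\le\psi$, with $H=\psi^{-1}\sqrt{(\pi/2)\log_2x}$.
\end{theorem}

To prove Theorem \ref{main} we estimate only correlations of order two. Section \ref{dilates} shows that the pair correlations between dilates of the sequence already force the Poisson law. The last step there is the thinning principle of R\'enyi \cite{Re}. Dilation by primes is also central to Tao's work \cite{Ta}, and a rigidity theorem of a similar flavor for invariant point processes appears in \cite{JRR}. Section \ref{pairs} treats the pair correlations. Exchanging divisors between two nearby integers turns them into nearby members of a much denser set of fractions, and to this set we apply the method of \cite{MR}.

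\section{Independence between dilates of the sequence}\label{dilates}

In this section and the next, $k$ and $H$ are as in Theorem \ref{main} with $\ep<1/10$. The letters $p$ and $q$ denote primes, and
\[
\ell=\log x,\qquad L=\log_2x,\qquad \rho=k\Big/\log\frac{\ell}{k\log(k+1)}.
\]
Thus $\rho\to\infty$ and $k\le\rho L\le2k$. We write $A\lessapprox B$ for $A\le Be^{o(k)}$. Note that $\ell^{O(1)}$, $\rho^{O(L)}$ and $L^{O(\rho)}$ are all $e^{o(k)}$. For a fixed integer $s$, Theorem \ref{ht} gives
\begin{equation}\label{ratio}
\pi_{k-s}(x/d)\sim\rho^sd^{-1-\rho/\ell}\pi_k(x)\qquad(|\log d|\ll\ell/\rho).
\end{equation}
Multiplying the ratios $\pi_{j+1}(x)/\pi_j(x)\ge(1-o(1))k/(\rho j)$ over $j<k$, we also get
\begin{equation}\label{density}
(e/\rho)^k\lessapprox1/H,\qquad\text{and in particular }H\le\rho^k.
\end{equation}

Fix a finite union $\cI$ of bounded intervals, of total length $\la>0$, and let $y$ be uniformly distributed in $[x,2x]$. We will prove the following form of the Poisson law.

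\begin{theorem}\label{counts}
The number $Z$ of integers $n\in y+H\cI$ with $\om(n)=k$ converges in distribution to a Poisson variable of mean $\la$.
\end{theorem}

This implies Theorem \ref{main}. Indeed $\Prob(Z=0)\to e^{-\la}$ and $\E Z\to\la$ for every $\cI$, so by Kallenberg's criterion \cite{Ka} the point processes $\{(N_i-y)/H\}$ converge to the Poisson process. Consider the number of points in $[0,1]$ that are followed by spacings exceeding $\la_1,\ldots,\la_r$. This functional is continuous at almost every Poisson configuration. It is bounded by the number of all points in $[0,1]$, which is uniformly integrable because its law and its mean both converge to those of a Poisson variable. The expectation of the functional therefore tends to $e^{-\la_1-\cdots-\la_r}$. This is \eqref{gaps} for the range $x<N_i\le2x$. We apply it at $x/2,x/4,\ldots$ and sum, using \eqref{ratio}.

We now introduce the dilates. Fix $0<\eta<1/10$ and an integer $R\ge2$, on which implied constants may depend. Choose distinct primes $p_1,\ldots,p_R$, all asymptotic to $\rho/\eta$, and let $W$ be their product. For $v\in\mathbb Z^R$ put $s(v)=v_1+\cdots+v_R-1$ and
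\begin{gather*}
u_v=p_1^{-1}\prod_{i=1}^Rp_i^{v_i},\qquad \mu_v=\la\,\eta^{s(v)}(1+\eta)^{-R},\\
\cA_v=\{u_vn:\om(n)=k-s(v),\ (n,W)=1\}.
\end{gather*}
The $\cA_v$ are pairwise disjoint sets of rationals. For fixed $v$ and $t>0$ we have
\begin{equation}\label{Av}
\#(\cA_v\cap[0,tx])\sim\frac{\mu_v}{\la H}\,tx.
\end{equation}
To see this, let $\pi_j^{(i)}$ be defined like $\pi_j$ with the extra condition $(n,p_1\cdots p_i)=1$. Sorting $n$ by the power of $p_i$ dividing it gives
\[
\pi_j^{(i)}(X)+\pi_{j-1}^{(i)}(X/p_i)=\pi_j^{(i-1)}(X)+O(\pi_j(X/p_i)).
\]
Let $j=k+O(1)$ and $X=x\ell^{O(1)}$. By \eqref{ratio} the error is $o(\pi_j(X))$, and $\pi_{j-h}(X/p_i^h)\sim\eta^h\pi_j(X)$ for fixed $h$. Iterating the identity, we find by induction on $i$ that $\pi_j^{(i)}(X)\sim(1-\eta+\eta^2-\cdots)^i\pi_j(X)$. Now \eqref{Av} follows from \eqref{ratio}.

The next theorem is proved in Section \ref{pairs}.

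\begin{theorem}\label{pair}
For each fixed $v$ there is a set $\cG_v\subset\cA_v$ containing all but $o(x/H)$ elements of $\cA_v\cap[x/2,3x]$, with the following property. For fixed $v$ and $v'$, the expected number of pairs $(f,f')\in\cG_v\times\cG_{v'}$ with $f\ne f'$ and $f,f'\in y+H\cI$ is at most $\mu_v\mu_{v'}+o(1)$.
\end{theorem}

We combine it with a lemma of pure probability. Let $e_1,\ldots,e_R$ be the standard basis of $\mathbb Z^R$ and let $\cK=\{0,1\}^R$.

\begin{lemma}\label{rigid}
Consider random configurations of points in $\mathbb Z^R$, with $X_v$ points placed at $v$, such that
\begin{enumerate}
\item[(i)] $\E X_v=\mu_v$ for all $v$;
\item[(ii)] $\E X_v(X_{v'}-1_{v=v'})\le\mu_v\mu_{v'}$ for all $v,v'$;
\item[(iii)] the law of the configuration is invariant under translation by each $e_i-e_j$.
\end{enumerate}
Let $Z_i$ be the number of points in $\cK$ whose $i$-th coordinate is $1$. For fixed $\la$ and $h$,
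\[
\lim_{\eta\to0}\ \limsup_{R\to\infty}\ \sup\big|\Prob(Z_1=h)-e^{-\la}\la^h/h!\big|=0,
\]
where the supremum is over all such random configurations.
\end{lemma}

\begin{proof}
In this proof implied constants do not depend on $R$. Put $\theta=\eta/(1+\eta)$. On $\cK$ the measure $\mu$ is $\la/\eta$ times the law of $R$ independent Bernoulli variables of mean $\theta$. The number $M$ of points in $\cK$ has mean $\la/\eta$ and variance at most $\la/\eta$. For an $r$-tuple $\tau$ of distinct points in $\cK$, let $J(\tau)$ be the set of coordinates at which they all equal $1$. We claim that for fixed $\eta$ and $1\le r\le1/(2\eta)$,
\begin{equation}\label{claim}
\max_\tau\big|\,|J(\tau)|/R-\theta^r\big|\to0\quad\text{in probability as }R\to\infty.
\end{equation}
For $r=1,2$ this follows from (i), (ii) and the law of large numbers.

Assume \eqref{claim} for some $r\le1/(2\eta)$. Write $\bar w=(w_i-\theta)_i$ and $\langle f,g\rangle=R^{-1}\sum_if_ig_i$. Adding a point $w$ to $\tau$ replaces $|J(\tau)|/R$ by $\theta|J(\tau)|/R+\langle\bar w,1_{J(\tau)}\rangle$. Fix $\gamma>0$, and let $E$ be the event that $\cK$ contains an $r$-tuple $\tau$ and a further point $w$ with $|\langle\bar w,1_{J(\tau)}\rangle|>2\gamma$. To obtain \eqref{claim} for $r+1$ we must show that $\Prob(E)\to0$.

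For $i\ne j$ let $\cK_{ij}$ be the set of $v$ with $v_j=2$, $v_i\in\{-1,0\}$ and all other coordinates in $\{0,1\}$. Let $E_{ij}$ be the event that $|\langle\bar w,1_{J(\tau)}\rangle|>\gamma$ for some $r$-tuple $\tau$ in $\cK$ and some point $w$ in $\cK_{ij}$. Suppose that $\tau$ and $w$ witness $E$. Let $J'$ be the set of coordinates at which $w$ is $1$ and all points of $\tau$ are $0$. By the known cases of \eqref{claim}, outside an event of probability $o(1)$ we have
\[
|J(\tau)|\ge\theta^rR/2,\qquad |J'|\ge(\theta-r\theta^2-o(1))R\ge\theta R/3.
\]
If $i\in J(\tau)$ and $j\in J'$, then translation by $e_j-e_i$ keeps $\tau$ in $\cK$, moves $w$ into $\cK_{ij}$, and changes the inner product by $O(1/R)$. So the translated configuration lies in $E_{ij}$. By (iii),
\begin{equation}\label{transport}
\tfrac16\theta^{r+1}R^2\big(\Prob(E)-o(1)\big)\le\sum_{i\ne j}\Prob(E_{ij}).
\end{equation}

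Now fix $i$. The sets $\cK_{ij}$ are disjoint and each has $\mu$-measure $\la/(1+\eta)$. Under the normalized measure on $\cK_{ij}$, all but two coordinates are independent Bernoulli variables of mean $\theta$. Let $w,w'$ run over the points in $\bigcup_j\cK_{ij}$ and put $S=\sum_{w,w'}\langle\bar w,\bar w'\rangle^2$. By (i) and (ii),
\[
\E S\ll R+R^2\cdot R^{-1}\ll R.
\]
The Gram matrix of the $\bar w$ has norm at most $\sqrt S$, so $\sum_w\langle\bar w,1_J\rangle^2\le\sqrt S$ for every set $J$. Hence $E_{ij}$ holds for at most $M^r\gamma^{-2}\sqrt S$ values of $j$. For any $M_0$ it follows that
\[
\sum_{j\ne i}\Prob(E_{ij})\le R\,\Prob(M>M_0)+O(M_0^r\gamma^{-2}\sqrt R).
\]
We insert this in \eqref{transport}, and let $R\to\infty$ and then $M_0\to\infty$. This gives $\Prob(E)\to0$, and \eqref{claim} is proved.

Write $(M)_r=M(M-1)\cdots(M-r+1)$. Then $R^{-1}\sum_i(Z_i)_r=\sum_\tau|J(\tau)|/R$. By \eqref{claim} this differs from $(M)_r\theta^r$ by a quantity tending to $0$ in probability as $R\to\infty$. By Chebyshev's inequality, $(M)_r\theta^r\to\la^r$ in probability as $\eta\to0$. The Bonferroni inequalities now show that, in the iterated limit, the proportion of $i$ with $Z_i=h$ tends to $e^{-\la}\la^h/h!$ in probability, and so in mean.

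It remains to compare $Z_i$ with $Z_1$. By (iii), the number of points in $\cK$ with $(v_1,v_i)=(0,1)$ has the same law as the number with $(v_1,v_i)=(1,0)$. The expected number with $(v_1,v_i)=(1,1)$ is at most $\la\eta$. Thus $|\Prob(Z_i=h)-\Prob(Z_1=h)|\le2\la\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counts}]
Take a sequence of $x$ along which $\Prob(Z=h)$ converges, and fix $\eta$ and $R$. Along a subsequence the counts $\#(\cA_v\cap(y+H\cI))$ converge jointly in distribution, say to $(X_v)$. The counts for the sets $\cG_v$ have the same limit. By \eqref{Av} and Theorem \ref{pair}, their means tend to $\mu_v$ and their second moments are bounded. This gives (i), and Fatou's lemma gives (ii).

We have $\cA_{v+e_i-e_j}=(p_i/p_j)\cA_v$ and $p_i/p_j\to1$. Dilation by $1+o(1)$ changes the law of $y$ by $o(1)$ in total variation. It changes $H\cI$ by a set of measure $o(H)$, which contributes $o(1)$ points on average. This gives (iii).

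The union of the $\cA_v$ with $v\in\cK$ and $v_1=1$ consists of integers with $\om(n)=k$, and its expected count tends to $\la/(1+\eta)$. Since $\E Z\to\la$, the limit of $\Prob(Z=h)$ is within $\la\eta$ of $\Prob(Z_1=h)$. Lemma \ref{rigid} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{pair}}\label{pairs}

If $n=am$ and $n'=a'm'$, then $n/n'$ is the ratio of the fractions $m/a'$ and $m'/a$. Our integers have exponentially many divisors $a$ near a suitable size $Y$, so these fractions are far more numerous than the integers. We first approximate our sequence by a convolution that displays such divisors.

Fix $v$, and put $X=x/u_v$, $k'=k-s(v)$ and
\[
\cE=\{n:\om(n)=k',\ (n,W)=1\},\qquad\kappa=\frac{u_v\mu_v}{\la H}.
\]
By \eqref{Av}, $\cE$ has density asymptotic to $\kappa$ at scale $X$, and $\kappa X\asymp\pi_{k'}(X)$. Set
\[
U=\ell^{5/8},\qquad V=\ell^{2/3+\ep/2},\qquad z=x^{2/(3\rho)},\qquad r=\lceil\rho\ell^{-\ep/8}\rceil.
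\]
Then $\rho V=o(\ell)$ and $rL=o(k)$. For a set of primes $\cC$, let $\sigma(\cC)=\sum_{p\in\cC}1/p$, and let $\om(n;\cC)$ count the primes of $\cC$ dividing $n$.

\begin{lemma}\label{anatomy}
Let $n$ be uniformly distributed among the integers up to $4X$ with $\om(n)=k'$. If $\cC\subset(\ell,e^{4V}]$ and $\rho\sigma(\cC)\to\infty$, then $\om(n;\cC)/(\rho\sigma(\cC))\to1$ in mean square. With probability $1-o(1)$, no prime in $(\ell,e^{4V}]$ divides $n$ twice, and
\begin{equation}\label{top}
\prod_{p|n,\ p\le z}p\le x^{0.49},\qquad\#\{p|n:p>z\}\le\rho/2.
\end{equation}
\end{lemma}

\begin{proof}
Fix $s$, and let $d$ be a product of $s$ distinct primes up to $x^{100/\rho}$. If $d|n$ then $k'-s\le\om(n/d)\le k'$. So \eqref{ratio} gives
\[
\Prob(d|n)\le(1+o(1))\rho^sd^{-1-\rho/\ell}.
\]
For a prime $d=p>\ell$ this is an asymptotic equality, because only a proportion $O(\rho/p)$ of the $m\le4X/p$ with $\om(m)=k'-1$ are multiples of $p$. In the same way $\Prob(p^2|n)\ll\rho/p^2$, which deals with repeated primes.

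Let $0\le f(p)\le1$ be supported on $p\le x^{100/\rho}$, and suppose that $E_f=\rho\sum_pf(p)p^{-1-\rho/\ell}\to\infty$. For each fixed $s$, the $s$-th moment of $\sum_{p|n}f(p)$ is at most $(1+o(1))E_f^s$. Hence this sum is at most $(1+o(1))E_f$ with probability $1-o(1)$. For $f=1_{\cC}$ its mean is asymptotic to $E_f\sim\rho\sigma(\cC)$, and the first assertion follows.

The choice $f(p)=\log p/\log z$ on $p\le z$ gives the first part of \eqref{top}, since $1-e^{-2/3}<0.49$. For the second part take the indicator of $(z,x^{100/\rho}]$. We have $\int_{2/3}^\infty e^{-t}\,dt/t<0.4$, and $n$ has at most $\rho/50$ larger prime factors.
\end{proof}

The size of $a$ will be adjusted using a set of primes $\cP_2$, whose definition depends on the size of $k$.

\smallskip
\noindent\emph{Case 1: $k\le\ell^{1/100}$.} Let $\cP_2=\{p:\ell^{3/5}<\log p\le U\}$.

\smallskip
\noindent\emph{Case 2: $k>\ell^{1/100}$.} Let $\de=\ell^{-1/1000}$ and $y_s=\ell^{s/1000}$. Let $\cP_2$ be the union of the sets $\cC_s=\{p:(1-\de)y_s<\log p\le y_s\}$ for $2\le s\le625$. Here $\sigma(\cC_s)\sim\de$ and $\rho\de^3\to\infty$.

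\smallskip
\noindent In both cases put
\begin{gather*}
\cP_0=\{p:0.70\rho L<\log p\le0.72\rho L\}\setminus\cP_2,\\
\cP_1=\{p:\ell^{1/20}<\log p\le\ell^{3/5}\}\setminus(\cP_0\cup\cP_2),\\
\cQ_0=\{p:V<\log p\le2V\},\qquad\cQ=\{p:3V<\log p\le4V\}.
\end{gather*}
Let $i_0=\lfloor\rho\sigma(\cP_1)/2\rfloor$. Since $\sigma(\cP_1)\sim0.55L$, we have $i_0\le k$ and
\begin{equation}\label{gain}
4^{i_0}\ge e^{0.38\rho L}.
\end{equation}

In Case 2 the adjustment can be made greedily. In Case 1 we use the Fourier transform of the distribution of divisors, in the spirit of Maier and Tenenbaum \cite{MT}. Put $\vartheta=200/\rho$ and $K(t)=\max(0,1-|t|)$. Our convention is $\hat K(\xi)=\int K(t)e^{-\ii\xi t}dt$.

\begin{lemma}\label{adjust}
There are absolute constants $t_0,g_0>0$ with the following property. In Case 1, let $j\sim\rho\sigma(\cP_2)$, and let $d$ be a product of $j$ distinct primes of $\cP_2$, chosen with probability proportional to $1/d$. Put
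\[
\tau_t(d)=U\sum_{a|d,\ \om(a)\le10L}\vartheta^{\om(a)}(1-\vartheta)^{j-\om(a)}K(\log a-tU).
\]
If $t\to t_0$, then $\E|\tau_t(d)-g_0|\to0$.
\end{lemma}

\begin{proof}
Since $\vartheta j\sim5L$, removing the condition $\om(a)\le10L$ costs at most $U2^{-10L}(1+\vartheta)^j=o(1)$. We may also choose the $j$ primes $q_1,\ldots,q_j$ independently and let $a$ run over the subproducts. Indeed $\tau_t\le U$, and a repetition has probability at most $j^2\exp(-\ell^{3/5})$. Then
\[
\tau_t=\frac1{2\pi}\int\hat K(\zeta/U)e^{-\ii\zeta t}\Pi(\zeta)\,d\zeta,\qquad
\Pi(\zeta)=\prod_{i=1}^j\big(1-\vartheta+\vartheta q_i^{\ii\zeta/U}\big).
\]
Put $D(\zeta)=\sum_{p\in\cP_2}(1-p^{\ii\zeta/U})/p$. We have
\[
\E\Pi=\Big(1-\frac{\vartheta D}{\sigma(\cP_2)}\Big)^j,\qquad
\E|\Pi|^2=\Big(1-\frac{2\vartheta(1-\vartheta)\operatorname{Re}D}{\sigma(\cP_2)}\Big)^j.
\]
For fixed $\zeta$ these tend to $\phi(\zeta)$ and $|\phi(\zeta)|^2$, where
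\[
\phi(\zeta)=\exp\Big(200\int_0^1\frac{e^{\ii\zeta s}-1}{s}\,ds\Big).
\]
So $\Pi(\zeta)\to\phi(\zeta)$ in mean square. For $1\le|\zeta|\le\ell^2$, the prime number theorem gives
\[
\operatorname{Re}D(\zeta)=\int_{\ell^{-1/40}}^1\frac{1-\cos\zeta s}{s}\,ds+O(1)\ge\frac{\log|\zeta|}{80}-O(1),
\]
whence $\E|\Pi(\zeta)|\ll|\zeta|^{-2}$. The range $|\zeta|>\ell^2$ contributes $O(U^2/\ell^2)=o(1)$ to $\tau_t$. By dominated convergence, $\tau_t$ tends in mean to $g(t_0)$, where $g$ is the inverse Fourier transform of $\phi$. This $g$ is the continuous density of an infinitely divisible law on $[0,\infty)$. We choose $t_0>0$ with $g_0=g(t_0)>0$.
\end{proof}

Let $Y=\exp(t_0U)$ in Case 1 and $Y=\exp(\rho\de^2U)$ in Case 2. Then $Y=x^{o(1)}$, and $Y$ does not depend on $v$.

\begin{lemma}\label{weights}
There is a function
\begin{equation}\label{nu}
\nu(n)=\sum_h\ \sum_{n=ampq_0q_1\cdots q_r}\alpha_h(a)\beta_h(m),
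\end{equation}
where $h$ takes $\ell^{O(1)}$ values, $p\in\cP_0$, $q_0\in\cQ_0$ and $q_1,\ldots,q_r\in\cQ$, with the following properties.
\begin{enumerate}
\item[(a)] We have $0\le\alpha_h\le1$. If $\alpha_h(a)\ne0$, then $a=Ye^{O(\rho)}$ is squarefree, and consists of $i_0$ primes of $\cP_1$ and some primes of $\cP_2$.
\item[(b)] We have $0\le\beta_h\lessapprox4^{-i_0}$. If $\beta_h(m)\ne0$, then $m$ satisfies \eqref{top} with $0.495$ in place of $0.49$, and
\[
\om(m)=k-i_0+o(k/\log\rho),\qquad\om(m;\cP_1)=i_0+o(k).
\]
\item[(c)] $\sum_{X/4\le n\le4X}|\nu(n)-1_{\cE}(n)|=o(\kappa X)$.
\item[(d)] $\sum_{n\in I}\nu(n)\le(1+o(1))\kappa|I|$, uniformly for intervals $I\subset[X/4,4X]$ of length $|I|\ge X\exp(-\ell^{1/3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the \emph{classes} we mean $\cP_0$, $\cP_1$ and $\cQ$, together with $\cP_2$ in Case 1 or the sets $\cC_s$ in Case 2. They are disjoint and bounded in number. Their primes exceed $\ell^{10}$, and Lemma \ref{anatomy} applies to each of them.

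Write an integer as $b=b'b''$, where $b''$ collects the prime factors lying in the classes. Let $j(\cC)$ be the number of these in the class $\cC$, counted with multiplicity, and let $\Omega$ count prime factors with multiplicity. Let $\cB$ be the set of $b$ coprime to $W$ such that $b'$ satisfies \eqref{top} and
\[
\om(b')+\Omega(b'')=k'-1,\qquad\Big|\frac{j(\cC)}{\rho\sigma(\cC)}-1\Big|\le\xi\quad\text{for every class }\cC.
\]
Here $\xi=\xi(x)\to0$ sufficiently slowly. For $b\in\cB$ we have $\log b''\ll kU+\rho V=o(\ell)$.

\emph{The construction.} A \emph{splitting} of $b\in\cB$ is a factorization $b=a_1a_2mpq_1\cdots q_r$ of the following kind. The factor $a_1$ is a product of $i_0$ distinct primes of $\cP_1$, and $a_2$ is a product of distinct primes of $\cP_2$. Further $p\in\cP_0$, $q_1,\ldots,q_r\in\cQ$, and no prime of a class divides $m$ twice. We give the splitting the weight
\[
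w(a_1,a_2)\Big/\Big(j(\cP_0)\,r!\binom{j(\cQ)}{r}\binom{j(\cP_1)}{i_0}\Big).
\]
In Case 1 we take $w=0$ if $\om(a_2)>10L$, and otherwise
\[
w=g_0^{-1}U\vartheta^{\om(a_2)}(1-\vartheta)^{j(\cP_2)-\om(a_2)}K(\log(a_1a_2/Y)).
\]

In Case 2 we build $a_2$ by the following rule. Start from $D_{625}=\log(Y/a_1)$, which lies in $[0,\rho\de^2y_{625}]$. For $s=625,\ldots,2$ in turn, choose $i_s=\lfloor D_s/y_s\rfloor$ primes of $\cC_s$, and subtract their logarithms from $D_s$ to get $D_{s-1}$. Then $0\le D_{s-1}\le\de D_s+y_s$, so $D_s\ll\rho\de^2y_s$ by induction. Hence $i_s\ll\rho\de^2=o(j(\cC_s))$, and there are always enough primes to choose from. At the end $\log(Y/(a_1a_2))=D_1\ll\rho$. We take $w=\prod_s\binom{j(\cC_s)}{i_s}^{-1}$ if $a_2$ obeys this rule, and $w=0$ otherwise. Whether it does depends only on $a_1$ and $a_2$.

Let $\Psi(b)$ be the total weight of the splittings of $b$. Suppose that $b''$ is squarefree. In Case 2 we then have $\Psi(b)=1$. In Case 1, $\Psi(b)$ is the average over $a_1$ of $\tau_t(d)/g_0$, where $d$ is the $\cP_2$-part of $b$ and $t=t_0-(\log a_1)/U=t_0+o(1)$. For every $b\in\cB$ we have $\Psi(b)\ll U$, since each splitting arises from a selection among the prime factors of $b$ listed with multiplicity. Define
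\[
\nu(n)=\frac1{\rho\log2}\sum_{\substack{n=bq\\ b\in\cB,\ q\in\cQ_0}}\Psi(b).
\]
Put $a=a_1a_2$, and let $h$ record the number of prime factors of $a_2$ in each class. Once $h$ is fixed, the numbers $j(\cC)$ and the condition $b\in\cB$ depend only on $m$. So $\nu$ has the form \eqref{nu}. Properties (a) and (b) follow, because $\binom{j(\cP_1)}{i_0}=4^{i_0}e^{o(k)}$ and $(\om(a_2)+r)\log\rho=o(k)$.

\emph{Proof of (c) and (d).} Let $b^\flat$ be $b$ with its $\cP_2$-part removed in Case 1, and let $b^\flat=b$ in Case 2. If $bq\in[X/4,4X]$, then $|\log q-\log(X/b^\flat)|<\ell^{2/3}$. Let $\cB^\pm$ consist of the $b\in\cB$ with
\[
V\mp\ell^{2/3}<\log(X/b^\flat)\le2V\pm\ell^{2/3}.
\]
Define $\nu^\pm$ like $\nu$, but with $b\in\cB^\pm$ and with $q$ any prime. Then $\nu^-\le\nu\le\nu^+$ on $[X/4,4X]$. Let $\nu_0^\pm$ be obtained from $\nu^\pm$ by replacing $\Psi$ with $1$.

Call a term $n=bq$ \emph{improper} if $b''$ is not squarefree or $q|b$. For such a term let $g$ be the squarefull part of $b''$, multiplied by $q^2$ if $q|b$. Then $1<g\le x^{o(1)}$, the prime factors of $g$ exceed $\ell^{10}$, and $k'-\Omega(g)\le\om(n/g)\le k'$. Theorem \ref{ht} gives $\pi_{j-1}(4X/g)\le2\rho\,\pi_j(4X/g)$ for $j\le k'$, and also $\pi_{k'}(4X/g)\ll\kappa X/g$. So the number of $n\le4X$ having an improper term is
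\[
\ll\kappa X\sum_g\frac{(2\rho)^{\Omega(g)}}{g}\ll\kappa X\rho^2\ell^{-10}.
\]
Each $n$ has $O(\ell)$ terms. The improper terms therefore contribute $o(\kappa X)$ to the sums of $\nu^\pm$ and of $\nu_0^\pm$.

A proper term has $n\in\cE$. Let $\om^\pm(n)$ count the primes $q|n$ with $V\mp2\ell^{2/3}<\log q\le2V\pm2\ell^{2/3}$. The number of proper terms in either of $\nu_0^+(n)$, $\nu_0^-(n)$ is at most $\om^+(n)$. By Lemma \ref{anatomy} it is at least $\om^-(n)$ for almost all $n\in\cE\cap[X/4,4X]$, and $\om^\pm(n)/(\rho\log2)\to1$ in mean square. Thus (c) holds for $\nu_0^\pm$.

For $b\in\cB^\pm$ and $I$ as in (d), the prime number theorem with the classical error term gives
\begin{equation}\label{pnt}
\#\{q:bq\in I\}\sim\frac{|I|}{b\log(X/b^\flat)}.
\end{equation}
In Case 1 the condition $b\in\cB^\pm$ involves $d=b/b^\flat$ only through $\Omega(d)$. So for fixed $b^\flat$ the weights \eqref{pnt} give the squarefree $d$ the distribution of Lemma \ref{adjust}, and that lemma yields
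\[
\sum_{X/4\le n\le4X}|\nu^\pm(n)-\nu_0^\pm(n)|=o(\kappa X).
\]
In Case 2 this holds because $\Psi=1$ on proper terms. Hence (c) holds for $\nu^\pm$, and so for $\nu$.

Finally, \eqref{pnt} shows that $\sum_{n\in I}\nu^+(n)\sim\kappa'|I|$ with $\kappa'$ independent of $I$. Taking $I=[X/4,4X]$ we find $\kappa'\sim\kappa$, which proves (d).
\end{proof}

We cut \eqref{nu} into \emph{boxes}, by fixing $h$ and confining each of $a,m,p,q_0,\ldots,q_r$ to an interval $(e^{i/\ell},e^{(i+1)/\ell}]$ with $i\in\mathbb Z$. We keep only the boxes containing a nonzero term for which $u_vn$ lies in $[x,2x]+H\cI$. There are $\ell^{O(r)}\lessapprox1$ boxes, and within a box $n$ varies by a factor $1+o(1)$.

Let $\nu'$ be the function attached to a second vector $v'$, and mark its variables with dashes. Take one box for $\nu$ and one for $\nu'$, and drop the index $h$. With the variables running through these boxes, define
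\[
F(t)=\sum_{\substack{a',m,p,q_0,\ldots,q_r\\ (m,a')\le\rho^{2k}}}\alpha'(a')\beta(m)\Big(\frac{mpq_0\cdots q_r}{a'}\Big)^{\ii t}.
\]

\begin{lemma}\label{mean}
Let $T\asymp x/H$ and $T_1=\exp(\ell^{\ep/4})$. Then
\[
\int_{T_1\le|t|\le T}|F(t)|^2dt\ll T^2e^{-k/100}.
\]
\end{lemma}

\begin{proof}
We write $a$ for $a'$ and $n$ for $mq_0\cdots q_r$. Let $A$, $M$, $N$ and $P$ be the sizes of $a$, $m$, $n$ and $p$. Then $APN=xe^{o(k)}$, and $x^{1-o(1)}\le M\le N=o(x)$. Factor $F=F_1F_2F_3$, where $F_1$ is the sum over $p$, $F_2$ is the sum over $q_0,\ldots,q_r$, and $F_3$ is the sum over $a$ and $m$.

We first prove that
\begin{equation}\label{mv}
\int_{-T}^T|F_2F_3|^2dt\lessapprox T^2\Big(\frac{4^{-i_0}}{P}+\frac{\rho^\rho}{P^2}\Big).
\end{equation}
As in \cite{Go}, we use a mean value estimate that takes the sparse support into account. Each $n$ has at most $\ell^{r+1}\lessapprox1$ representations, and $(n,a)=(m,a)$. Majorizing the interval of integration by a Fej\'er kernel, we see that the integral is $\lessapprox16^{-i_0}T\mathcal N$. Here $\mathcal N$ counts the pairs $(n,a)$, $(\tilde n,\tilde a)$ occurring in $F_2F_3$ with
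\[
|n\tilde a-\tilde na|\ll AN/T.
\]

Let $\varrho(n)=\rho^{\om(n)}2^{-\om(n;\cP_1)}$. By Rankin's trick with exponent $\rho/\ell$,
\begin{equation}\label{rankin}
\sum_{d\le x}\frac{\varrho(d)}d\le\exp\big(\rho\log(\ell/\rho)-i_0+O(\rho)\big)\lessapprox e^{k-i_0}.
\end{equation}
By Lemma \ref{weights}(b), every $n$ that occurs has $\varrho(n)\ge\varrho(m)\gtrapprox\varrho_0$, where $\varrho_0=\rho^{k-i_0}2^{-i_0}$. Put $\Delta_1=(2e/\rho)^{i_0}$ and $\Delta_2=e^{k-i_0}/\varrho_0$. By \eqref{density},
\begin{equation}\label{product}
AN\Delta_1\Delta_2=4^{i_0}AN(e/\rho)^k\lessapprox4^{i_0}T/P.
\end{equation}

Consider first the solutions with $n\tilde a=\tilde na$. The prime factors of $g=(n,a)$ exceed $\exp(\ell^{1/1000})$, and $g\le\rho^{2k}$. Hence $\rho^{\om(g)}\lessapprox1$. The number of $a$ divisible by $g$ is
\[
\ll\frac Ag(\rho/2)^{\om(g)-i_0}\exp\big(\tfrac12\rho\sigma(\cP_1)+\sigma(\cP_2)\big)\lessapprox\frac{A\Delta_1}g.
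\]
By \eqref{rankin}, the number of $n$ divisible by $g$ is $\lessapprox N\Delta_2/g$. Given $n$ and $a$, the integer $\tilde a\asymp a$ is a multiple of $a/g$, so there are $O(g)$ choices for $(\tilde n,\tilde a)$. Summing over $g$ and using \eqref{product}, we find $\lessapprox4^{i_0}T/P$ solutions of this kind.

For the other solutions we use \eqref{top}. The product $d$ of the primes up to $z$ dividing $m$ satisfies $d\le x^{0.495}$ and $\varrho(d)\ge\rho^{-\rho/2}\varrho(m)$. So for every $n$ that occurs,
\[
1\lessapprox\rho^{\rho/2}\varrho_0^{-1}\sum_{d|n,\ d\le x^{0.495}}\varrho(d).
\]
Fix $a$, $\tilde a$ and such divisors $d|n$, $\tilde d|\tilde n$, and now let $g=(d\tilde a,\tilde da)$. The number $n\tilde a-\tilde na$ is a nonzero multiple of $g$, so it takes $O(AN/(Tg))$ values. Each value determines $n/d$ modulo $\tilde da/g$. Since $d\tilde dA\le N$, this leaves $O(Ng/(d\tilde dA))$ choices for $(n,\tilde n)$. Altogether there are $O(N^2/(Td\tilde d))$ choices. By \eqref{rankin} and \eqref{product}, the number of these solutions is
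\[
\lessapprox\rho^\rho(AN\Delta_1\Delta_2)^2/T\lessapprox16^{i_0}\rho^\rho T/P^2.
\]
This proves \eqref{mv}.

We have $\rho^\rho\le e^{\rho L/3}$ and $e^{0.70\rho L}\ll P\ll e^{0.72\rho L}$. By \eqref{gain} and \eqref{mv}, the $t$ with $|F_1(t)|\le P^{0.751}$ contribute
\[
\lessapprox T^2\big(P^{0.502}e^{-0.38\rho L}+P^{-0.498}e^{\rho L/3}\big)\ll T^2e^{-0.015\rho L},
\]
which is acceptable.

The remaining $t$ contribute $\ll\sum_{t\in\cT}|F(t)|^2$, for some set $\cT$ of such points spaced at least $1$ apart. By \cite[Lemma 8]{MR}, if $|c_p|\le1$ and $|\sum_{P\le p\le2P}c_pp^{-1-\ii t}|\ge1/B$ on $\cT$, then
\[
|\cT|\ll T^{2\log B/\log P}B^2\exp(2\log T\log_2T/\log P).
\]
We may take $B=2P^{0.249}$, so $|\cT|\le T^{0.498+o(1)}$. The Hal\'asz--Montgomery inequality \cite[Lemma 9]{MR} states that
\[
\sum_{t\in\cT}\Big|\sum_{m\le2M}c_mm^{\ii t}\Big|^2\ll(M+|\cT|\sqrt T)\log(2T)\sum_m|c_m|^2.
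\]
Here $|\cT|\sqrt T\le M$. Applying the inequality for each $a$ separately gives $\sum_{t\in\cT}|F_3(t)|^2\lessapprox A^2M^2$.

Finally, for $e^V\le Q\le Q'\le x$ and $|t|\le x^2$, the Vinogradov--Korobov region gives
\[
\sum_{Q<q\le Q'}q^{-1-\ii t}\ll\frac{\ell}{1+|t|}+\exp(-V\ell^{-2/3-\ep/8});
\]
see \cite[Section 2]{Go}. By partial summation each prime variable in $F_2$ saves a factor $T_1^{1/2}$, so $|F_2(t)|\ll(N/M)T_1^{-r/2}$ on $\cT$. Therefore
\[
\sum_{t\in\cT}|F(t)|^2\lessapprox x^2T_1^{-r}\le x^2\exp(-\rho\ell^{\ep/8}).
\]
This is acceptable, since $x/T\ll H\le\exp(\rho L^2)$.
\end{proof}

\subsection*{Completing the proof}

Let $\cG_v$ consist of the $u_vn$ with $n\in\cE$ and $\nu(n)\ge1-\xi'$. By Lemma \ref{weights}(c), if $\xi'\to0$ slowly enough, this omits $o(x/H)$ elements of $\cA_v\cap[x/2,3x]$. It therefore suffices to bound the expected number of pairs of distinct $f=u_vn$ and $f'=u_{v'}n'$ in $y+H\cI$, counted with weight $\nu(n)\nu'(n')$. Call this quantity $S$.

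Let $\chi(s)$ be the measure of $\cI\cap(\cI+s)$. The probability that both $f$ and $f'$ lie in $y+H\cI$ is at most $(H/x)\chi((f-f')/H)$. The function $\chi$ is continuous, has compact support, and has integral $\la^2$. Fix $\gamma>0$. Choose a Schwartz function $\Phi\ge0$ such that $\hat\Phi$ has compact support, $\int\Phi\le(1+\gamma)\la^2$, and $\Phi(s')\ge\chi(s)$ whenever $|s-s'|$ is small enough. To each box for $\nu$ attach $T=f_0/H$, where $f_0$ is one of the values of $f$ in the box. For large $x$ we then have, throughout the box,
\[
\chi((f-f')/H)\le\Phi(T\log(f/f')).
\]

Suppose that $0<|f-f'|\ll H$. Clearing denominators, we see that $(n,n')$ divides a nonzero integer of size at most $H\ell^{O(1)}\le\rho^{2k}$. Thus every term contributing to $S$ satisfies
\begin{equation}\label{gcd}
(m,a')\le\rho^{2k},\qquad(m',a)\le\rho^{2k}.
\end{equation}
For a pair of boxes, let
\[
\Sigma(T)=T\sum\alpha(a)\beta(m)\alpha'(a')\beta'(m')\Phi(T\log(f/f')),
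\]
where all the variables run through the boxes subject only to \eqref{gcd}. Then $S\le(H/x)\sum\Sigma(T)/T$, the sum being over the pairs of boxes.

Let $F'$ be defined like $F$ with the roles of the two boxes interchanged. The conditions \eqref{gcd} separate, and Fourier inversion gives
\[
\Sigma(T)=\frac1{2\pi}\int\hat\Phi(t/T)(u_v/u_{v'})^{\ii t}F(t)\overline{F'(t)}\,dt.
\]
We compare this with $\Sigma(T_0)$, where $T_0=\exp(\ell^{1/3}/2)$. For $|t|\le T_1$ we use the bounds $\hat\Phi(t/T)-\hat\Phi(t/T_0)\ll T_1/T_0$ and $|F|,|F'|\lessapprox x$. For $|t|>T_1$ we use Lemma \ref{mean} and the Cauchy--Schwarz inequality. Since $\log H\le kL=o(\ell^{1/3})$, we obtain
\[
\Sigma(T)=\Sigma(T_0)+O(T^2e^{-k/100}).
\]
There are $e^{o(k)}$ pairs of boxes, so the errors contribute $o(1)$ to $S$.

In $\Sigma(T_0)$ we drop \eqref{gcd} by positivity and sum over the boxes for $\nu'$. Lemma \ref{weights}(d) applies on intervals of relative length $o(1/T_0)$. So for each $f$,
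\[
\frac{T_0}{T}\sum_{x/4\le f'\le4x}\nu'(n')\Phi(T_0\log(f/f'))\le\Big(\int\Phi+o(1)\Big)\frac{f\mu_{v'}}{\la HT}\le(1+\gamma+o(1))\la\mu_{v'}.
\]
In the boxes for $\nu$ we have $(1-o(1))x\le f\le(2+o(1))x$, so their total weight is at most $(1+o(1))\mu_vx/(\la H)$. Hence $S\le(1+\gamma)\mu_v\mu_{v'}+o(1)$. As $\gamma$ is arbitrary, this proves Theorem \ref{pair}, and with it Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{window}}

Now let $H$ be as in Theorem \ref{window}, and keep $L=\log_2x$. Put $u=\min(\psi^{1/4},\log L)$ and $z=x^{1/u^2}$, and let $n_z$ be the largest $z$-smooth divisor of $n$. Let $\mathcal S$ be the set of $n$ with
\[
n_z\le x^{1/u},\qquad|\om(n_z)-L|\le\psi-2u^2.
\]
Every $n\le x^2$ in $\mathcal S$ belongs to our sequence. We claim that for fixed $r$, uniformly for distinct integers $b_1,\ldots,b_r\in[-L,L]$,
\begin{equation}\label{tuples}
\#\{x<n\le2x:n+b_1,\ldots,n+b_r\in\mathcal S\}\sim xH^{-r}.
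\end{equation}

Prescribe the values $d_i=(n+b_i)_z\le x^{1/u}$. The conditions at the primes $p\le2L$ and $p|d_1\cdots d_r$ restrict $n$ to certain classes to a modulus $x^{o(1)}$. Every other prime $p\le z$ excludes exactly $r$ classes. By the fundamental lemma of the sieve \cite[Chapter 6]{FI}, the count is $(1+o(1))x$ times the probability of the same event for a Haar-random $n\in\prod_{p\le z}\mathbb Z_p$. We may therefore work in this model, in which distinct primes act independently.

With probability $1-o(1)$, the primes $p\le2L$ and $x^{1/L^2}<p\le z$ contribute $o(\sqrt L)$ to each $\om(d_i)$ and at most $x^{1/(2u)}$ to each $d_i$. This follows from Markov's inequality. By Rankin's trick, the remaining primes contribute more than $x^{1/(2u)}$ to some $d_i$ with probability $\ll\exp(-L^2/(2u))=o(H^{-r})$. Their contribution to $(\om(d_1),\ldots,\om(d_r))$ has characteristic function
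\[
\prod_{2L<p\le x^{1/L^2}}\Big(1+\frac1p\sum_{i=1}^r(e^{\ii t_i}-1)\Big)=\exp\Big(L'\sum_{i=1}^r(e^{\ii t_i}-1)+O(1/L)\Big),
\]
where $L'=L+O(\log L)$. By Fourier inversion it takes each value with probability $O(L^{-r/2})$. For values whose coordinates are all $L+o(\sqrt L)$, the probability is asymptotic to $(2\pi L)^{-r/2}$. There are $(1+o(1))(2\psi)^r$ admissible values, and \eqref{tuples} follows.

By the theorem of R\'enyi and Tur\'an \cite{RT}, the Erd\H os--Kac law holds with error $O(L^{-1/2})$, so our sequence has density asymptotic to $1/H$. The case $r=1$ of \eqref{tuples} thus shows that $\mathcal S$ contains almost all of it. Summing \eqref{tuples} over the $b_i$, we find that the $r$-th factorial moment of $\#(\mathcal S\cap(y+H\cI))$ tends to $\la^r$. So the conclusion of Theorem \ref{counts} holds for our sequence. The same proof applies at $x/2,x/4,\ldots$ with $L$ unchanged, and \eqref{gaps} follows as in Section \ref{dilates}. \qed

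\end{document}
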